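\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\ord}{ord}
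\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Aut}{Aut}

\title{A quantitative form of the Beltrametti--Sommese conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nef and big Cartier divisor on a normal projective variety $X$ of dimension $n$.
We prove that $h^0(X,K_X+(n-1)A)>A^n/11$, unless $A^n\le 4$ or $X$ is birationally fibred over a curve
in varieties of degree one. In no dimension can $11$ be replaced by $9$.
We also prove lower bounds, linear in the volume, for all the adjoint divisors $K_X+tA$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

This paper is about the number of sections of the adjoint divisor that appears in
the following conjecture of Beltrametti and Sommese \cite[Conj.~7.2.7]{BS95}.

\begin{conjecture}\label{conjBS}
If $A$ is an ample divisor on an $n$-dimensional projective manifold $X$ and $K_X+(n-1)A$ is nef,
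then $H^0(X,K_X+(n-1)A)\neq0$.
\end{conjecture}

Fukuma proved the conjecture in dimensions three and four \cite{Fu06,Fu15}.
In arbitrary dimension H\"oring \cite[Thm.~1.2]{Hor12} obtained a weak version.
Suppose that $X$ has rational singularities, that $A$ is a nef and big Cartier divisor,
and that $K_X+(n-1)A$ is generically nef, i.e.\ has non-negative degree on all complete intersection curves
of ample divisors. Then $H^0(X,K_X+jA)\ne0$ for some $j\in\{1,\dots,n-1\}$, and one can take $j=n-1$ if $A$ is effective.
Andreatta and Fontanari \cite{AF17} relate this statement to pseudoeffectivity.
The recent work on Fujita's freeness conjecture, by Han \cite{Han26} and then by OpenAI \cite{OAI26} with the sharp bound,
concerns $K_X+tA$ for $t\geq n+1$.

We show that, outside two explicit classes, the divisor $K_X+(n-1)A$ itself has at least a fixed proportion of $A^n$
independent sections. The proportion does not depend on the dimension.

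\begin{definition}\label{defpencil}
We say that $(X,A)$ is birationally a pencil of degree one if there are a desingularisation $\mu\colon X'\to X$
and a fibration of $X'$ over a curve whose general fibre $F$ satisfies $(\mu^*A)^{n-1}\cdot F=1$.
\end{definition}

\begin{theorem}\label{thmmain}
Let $A$ be a nef and big Cartier divisor on a normal projective variety $X$ of dimension $n\ge2$.
Suppose that $A^n\ge5$ and that $(X,A)$ is not birationally a pencil of degree one. Then
\[
h^0(X,K_X+(n-1)A)\ \ge\ \frac14\Bigl(\frac n{n+1}\Bigr)^{n}A^n\ >\ \frac{A^n}{11}.
\]
\end{theorem}

There is no assumption on the singularities or on the canonical divisor, and $A$ need not be effective.
Neither hypothesis can be dropped: the space of sections is zero for cones over the Veronese surface, where $A^n=4$,
and for scrolls over curves. Cones over $(\PP^2,\sO(3))$ have $A^n=9$ and exactly one section
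(Example \ref{examplecone}). So the first inequality is optimal for $n=2$, and in every dimension
the best constant lies between $1/(4e)$ and $1/9$. Using H\"oring's theorem when $A^n\le4$, we get:

\begin{corollary}\label{corHor}
Let $X$ be a normal projective variety of dimension $n\geq 2$ with rational singularities, and let $A$ be a nef and big
Cartier divisor with $K_X+(n-1)A$ generically nef. If $(X,A)$ is not birationally a pencil of degree one, then
$h^0(X,K_X+jA)>A^n/11$ for some $j\in\{1,\dots,n-1\}$. One can take $j=n-1$ if $A$ is effective or if $A^n\ge5$.
\end{corollary}

We do not settle Conjecture \ref{conjBS}, since Theorem \ref{thmmain} says nothing when $A^n\le4$
or for pencils of degree one. Nor do we reach the bound $A^n\le 4h^0(X,K_X+(n-1)A)+5$, which
is suggested by Scott's inequality for lattice polygons \cite{Sco76} and its extension by Treutlein \cite{Tre10}.

\subsection{The technique}

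For $1\le d\le n$ let $\delta_d(A)$ be the smallest degree of a $d$-dimensional subvariety through a very general point.
Precisely, it is the largest integer such that $A^d\cdot Z\ge\delta_d(A)$ for all $d$-dimensional subvarieties $Z$
not contained in some fixed countable union of proper closed subsets. We have $\delta_n(A)=A^n$, and $\delta_d(A)\ge1$
because $A$ is nef, big and Cartier. All our results come from the following statement.

\begin{theorem}\label{thmweights}
Let $A$ be a nef and big Cartier divisor on a normal projective variety $X$ of dimension $n\geq 1$, and let $t$ be a positive integer.
Let $w_1,\dots,w_n$ be positive real numbers such that
\[
w_1+\dots+w_n<t \qquad\text{and}\qquad w_1\cdots w_d\,\delta_d(A)\ge1\quad\forall\ d\in\{1,\dots,n\}.
\]
Then
\[
h^0(X,K_X+tA)\ >\ \Bigl(\frac n{n+1}\Bigr)^{n}w_1\cdots w_n\,A^n.
\]
\end{theorem}

To find $N+1$ sections we construct one that vanishes at $N$ very general points.
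K\"uchle \cite{Kuc96} counted sections of adjoint divisors in this way by means of multipoint Seshadri constants.
We use instead the cutting down of log canonical centres of Angehrn--Siu \cite{AS95}, and, like Helmke \cite{Hel97},
we estimate the cost of all the steps together.
The divisors that we add are the basis type divisors of Fujita--Odaka \cite{FO18}.
As in the work of Abban--Zhuang \cite{AZ22}, we exploit the fact that a basis can be adapted to two filtrations at once.
Bases that are extremal for a valuative problem are also central in \cite{OAI26}. We do not use the results of that paper.

The proof rests on two points. First, the most singular bases can be adapted to any further filtration
without losing the log canonical centre (Lemma \ref{lemmaexchange}). One choice of filtration bounds the total cost,
and another creates singularities at the $N$ points. Second, we cannot cut down centres at $N$ points simultaneously,
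since a centre might contain all of them and still have small degree. We therefore work at a single point $y$, and we allow only those
singularities at $y$ of which $N$ conjugates under $\Aut(\C)$ can be realised by one basis (Definition \ref{defadmissible}).
This has the effect of dividing the volume by $N$.

\subsection{Generalisations and applications}

Theorem \ref{thmmain} has an analogue for each of the divisors $K_X+A,\dots,K_X+nA$.

\begin{theorem}\label{thmk}
Let $A$ be a nef and big Cartier divisor on a normal projective variety $X$ of dimension $n$, and let $0\le k\le n-1$.
Suppose that $A^n>(k+1)^{k+1}$ and that $\delta_{n-j}(A)\ge(k+1)^{k+1-j}$ for $1\le j\le k$. Then
\[
h^0(X,K_X+(n-k)A)\ \ge\ \Bigl(\frac n{n+1}\Bigr)^{n}\frac{A^n}{(k+1)^{k+1}}\ >\ \frac{A^n}{e\,(k+1)^{k+1}}.
\]
\end{theorem}

The hypothesis on $A^n$ is optimal for all $n$ and $k$. The constant is optimal for $k=n-1$.
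In general it is optimal up to the factor $e/(1+\frac1{k+1})^{k+1}$, which tends to $1$ as $k$ grows.
For lattice polytopes, dimension-free bounds for the volume in terms of the first non-zero number of interior points
of a dilate were found by Haase, Nill and Payne \cite{HNP09}.

From $K_X+nA$ onwards no condition on subvarieties is needed.

\begin{corollary}\label{corlarge}
Let $A$ be a nef and big Cartier divisor on a normal projective variety $X$ of dimension $n\geq 1$.
\begin{enumerate}
\item[a)] If $A^n\ge2$, then $h^0(X,K_X+nA)>A^n/e$.
\item[b)] For every integer $t\ge n+1$ we have $h^0(X,K_X+tA)\ge\bigl(\frac t{n+1}\bigr)^nA^n$.
\end{enumerate}
In particular, if $K_X$ is Cartier, nef and big, then $K_X^n\le h^0(X,(n+2)K_X)$.
\end{corollary}

\section{Notation and basic material}

We work over $\C$. Varieties are irreducible and reduced, and points are closed.
Our reference for multiplier ideals is \cite{Laz04}.

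\subsection{Singularities of products of ideals}

Let $X$ be a manifold. A \emph{product} is a formal expression $\Delta=\fa_1^{c_1}\cdots\fa_r^{c_r}$
with non-zero ideal sheaves $\fa_i$ and exponents $c_i\in\Q_{\ge0}$.
For a prime divisor $E$ over $X$ we write $a(E)$ for its log discrepancy with respect to $X$, and we set
$\ord_E\Delta=\sum c_i\ord_E\fa_i$.
The product is \emph{lc} (resp.\ \emph{klt}) at $y$ if $\ord_E\Delta\le a(E)$ (resp.\ $<a(E)$) for every $E$ whose centre contains $y$.
If $\Delta$ is lc at $y$, such an $E$ with $\ord_E\Delta=a(E)$ is an \emph{lc place}, and its centre is an \emph{lc centre through $y$}.
For a non-zero ideal $\fc$ we then set
\[
\lct_y(\Delta;\fc)=\sup\{s\geq 0 \mid \Delta\,\fc^s\text{ is lc at }y\}\in\Q_{\ge0}\cup\{\infty\}.
\]
This number is zero if and only if $\fc$ vanishes on some lc centre through $y$. We use three standard facts.

\begin{enumerate}
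\item[(F1)] If $\Delta$ is lc but not klt at $y$, one of the lc centres through $y$ is contained in all the others
\cite[Prop.~1.5]{Kaw97}. It is called the minimal centre.
\item[(F2)] Fix the exponents, and let the ideals $\fa_i$ and $\fc$ vary in families of finite type.
Then $\lct_y(\Delta;\fc)$ takes finitely many values as $y$ and the ideals vary.
Indeed, the parameter space has a finite stratification with simultaneous log resolutions.
\item[(F3)] Let $z_1,\dots,z_n$ be a regular system of parameters at $y$. The \emph{monomial valuation} $v$ with positive weights
$w_1,\dots,w_n$ is defined as follows: $v(g)\ge\lambda$ if $g$ lies in the ideal generated by the monomials $z^b$ with $\sum w_ib_i\ge\lambda$.
If $\Delta$ is lc at $y$, then $v(\Delta)\le\sum w_i$. For rational weights this is seen on the weighted blow-up,
and the general case follows by continuity.
\end{enumerate}

The next lemma is a form of inversion of adjunction. We deduce it from the summation formula of Takagi and Jow--Miller \cite[Cor.~2]{JM08}:
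\[
\sJ\bigl((\fa_1+\fa_2)^{\alpha}\fb^\beta\bigr)=\sum_{\lambda_1+\lambda_2=\alpha}\sJ\bigl(\fa_1^{\lambda_1}\fa_2^{\lambda_2}\fb^\beta\bigr),
\]
where $\alpha,\beta>0$ and the $\lambda_i$ run over the non-negative real numbers.

\begin{lemma}\label{lemmainversion}
Suppose that $\Delta$ is lc at $y$ and has an lc centre through $y$ contained in a subvariety $Z\subsetneq X$.
Let $\Gamma$ be a product, $\fa$ a non-zero ideal and $c\in\Q_{\ge0}$.
Then $\Delta\Gamma\fa^c$ is lc at $y$ if and only if $\Delta\Gamma(\fa+\sI_Z)^c$ is lc at $y$.
\end{lemma}

\begin{proof}
One implication follows from $\fa\subset\fa+\sI_Z$. Suppose that $\Delta\Gamma(\fa+\sI_Z)^c$ is lc at $y$.
For $0<s<1$ its $s$-th power is klt at $y$. By the summation formula there is a $\lambda_s\in[0,c]$ such that
$(\Delta\Gamma\fa^{c-\lambda_s}\sI_Z^{\lambda_s})^s$ is klt at $y$.
If $E$ is an lc place of $\Delta$ with centre in $Z$, this gives $s(a(E)+\lambda_s)<a(E)$. Hence $\lambda_s\to0$ as $s\to1$.
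For every $F$ whose centre contains $y$ we have
\[
s\bigl(\ord_F(\Delta\Gamma)+(c-\lambda_s)\ord_F\fa\bigr)<a(F),
\]
and we pass to the limit.
\end{proof}

\subsection{Filtrations}

A \emph{filtration} of a finite-dimensional vector space $V$ is a function $\sF\colon V\setminus\{0\}\to\R_{\ge0}$
such that each $\sF^\lambda=\{\sF\ge\lambda\}\cup\{0\}$ is a subspace. The minimum of finitely many filtrations is a filtration.
For a subspace $W\ne0$ let $\sF(W)$ be the minimum of $\sF$ on $W\setminus\{0\}$. We set
\[
\deg\sF=\int_0^\infty\dim\sF^\lambda\,d\lambda .
\]
Every basis $\sB$ satisfies $\sum_{s\in\sB}\sF(s)\le\deg\sF$, and $\sB$ is \emph{adapted} to $\sF$ if equality holds.
Any two filtrations have a common adapted basis, since any two flags are split by a common basis.

Let $L$ be a very ample divisor on a projective variety $Z$, and let $V=H^0(Z,mL)$. Valuations define filtrations of $V$
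through local trivialisations. A non-zero section $h\in H^0(Z,L)$ defines the filtration
\[
\sH(s)=\max\{b\in\{0,\dots,m\}\mid s\in h^b\,H^0(Z,(m-b)L)\}.
\]

\begin{lemma}\label{lemmacount}
Let $d=\dim Z\ge1$, and fix positive numbers $w_1,\dots,w_d,\varepsilon$ and an integer $p\ge1$. For $m\gg0$ the following holds.
\begin{enumerate}
\item[a)] For all monomial valuations $v_1,\dots,v_p$ with weights $w_1,\dots,w_d$ at smooth points of $Z$,
\[
\deg\bigl(\min_\alpha v_\alpha\bigr)\ge(1-\varepsilon)\frac d{d+1}\Bigl(\frac{w_1\cdots w_d\,L^d}{p}\Bigr)^{1/d}m\dim V.
\]
\item[b)] For every $h$ as above, $\ 0<m\dim V-\deg\sH\le(1+\varepsilon)\frac d{d+1}\,m\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $P=w_1\cdots w_d$ and $w=w_1+\dots+w_d$. There are at most $(\lambda+w)^d/(d!P)$ monomials of weight less than $\lambda$.
With $\Lambda=(d!P\dim V/p)^{1/d}$ and $\sF=\min_\alpha v_\alpha$ we get
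\[
\dim\sF^\lambda\ge\Bigl(1-\bigl(\tfrac{\lambda+w}{\Lambda}\bigr)^d\Bigr)\dim V,
\qquad\text{hence}\qquad
\deg\sF\ge\Bigl(\frac d{d+1}\Lambda-w\Bigr)\dim V.
\]
Since $\dim V\sim m^dL^d/d!$, this proves a). For b), note that
\[
\deg\sH=\sum_{b=1}^mh^0(Z,(m-b)L)\sim \frac{m\dim V}{d+1}. \qedhere
\]
\end{proof}

\subsection{Conjugates}\label{subsectionconjugates}

Let $\Bbbk\subset\C$ be a countable algebraically closed field. A point of a variety defined over $\Bbbk$ is
\emph{$\Bbbk$-general} if it lies in no proper closed subset defined over $\Bbbk$.
Every embedding into $\C$ of a countable subfield of $\C$ extends to an automorphism of $\C$.
In particular $\Aut(\C/\Bbbk)$ acts transitively on the $\Bbbk$-general points.

If $X$ and $L$ are defined over $\Bbbk$, then $\sigma\in\Aut(\C/\Bbbk)$ acts on points, subvarieties and valuations.
It preserves log discrepancies and the weights of monomial valuations. It also acts semilinearly on $H^0(X,mL)$,
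hence on subspaces, and on filtrations by $(\sigma\sF)(s)=\sF(\sigma^{-1}s)$. We have $\deg\sigma\sF=\deg\sF$.

\section{Log canonical centres at very general points}

Theorem \ref{thmweights} will follow from Nadel vanishing and the next statement, whose proof occupies this section.

\begin{proposition}\label{propdivisor}
Let $X$ be a projective manifold of dimension $n$, and let $L$ be a very ample divisor, both defined over a countable
algebraically closed field $\Bbbk\subset\C$. Let $w_1,\dots,w_n>0$ be such that
\[
w_1\cdots w_d\,L^d\cdot Z\ge1
\]
for every subvariety $Z\subseteq X$ of dimension $d\ge1$ that contains a $\Bbbk$-general point of $X$. Let $t>\sum w_i$, and let $N$ be an integer with
\[
0\le N\le\Bigl(\frac n{n+1}\Bigr)^nw_1\cdots w_n\,L^n .
\]
Then there are a $\Bbbk$-general point $(x_1,\dots,x_N,y)\in X^{N+1}$ and an effective $\Q$-divisor $D\sim_\Q t'L$ with $t'<t$
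such that $(X,D)$ is not klt at any of $x_1,\dots,x_N,y$, but is klt in a punctured neighbourhood of $y$.
\end{proposition}

We set $p=\max(N,1)$ and fix a rational number $0<\varepsilon<1$ such that
\begin{equation}\label{eqepsilon}
\frac{1+\varepsilon}{1-\varepsilon}\sum w_i+\varepsilon<t .
\end{equation}
We choose $m_0$ so large that Lemma \ref{lemmacount} holds for $X$, $w_1,\dots,w_n$, $\varepsilon$ and $p$,
and that $V_0=H^0(X,m_0L)$ has dimension $r>p$.

\subsection{Admissible tuples}

\begin{definition}\label{defadmissible}
A tuple $\bW=(W_1,\dots,W_r)$ of non-zero subspaces of $V_0$ is admissible at $y\in X$ if there are
$\sigma_1,\dots,\sigma_p\in\Aut(\C/\Bbbk)$ and a basis $s_1,\dots,s_r$ of $V_0$ such that
$(\sigma_1y,\dots,\sigma_py)\in X^p$ is $\Bbbk$-general and
\[
s_j\in\sigma_1W_j\cap\dots\cap\sigma_pW_j\qquad\forall\ j\in\{1,\dots,r\}.
\]
We call $\sigma=(\sigma_1,\dots,\sigma_p)$ a witness.
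\end{definition}

Let $\fb(\bW)$ be the product of the base ideals of the $W_j$. For a filtration $\sG$ of $V_0$ we set
\[
\sG(\bW)=\sum_j\sG(W_j),\qquad \sG^\sigma=\min_\alpha\sigma_\alpha\sG .
\]
If $\sG$ is given by a valuation $v$, then $\sG(\bW)=v(\fb(\bW))$.

\begin{lemma}\label{lemmaadmissible}
Let $\bW$ be admissible at $y$, with witness $\sigma$.
\begin{enumerate}
\item[a)] Every filtration $\sG$ of $V_0$ satisfies $\sG(\bW)\le\deg\sG^\sigma$.
\item[b)] For any two filtrations $\sE,\sG$ of $V_0$ there is a tuple $\bW'$, admissible at $y$, such that
$\sE(\bW')\ge\sE(\bW)$ and $\sG(\bW')=\deg\sG^\sigma$.
\item[c)] If $Z$ is a subvariety containing $y$, then $\bW$ is admissible at a very general point of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $\sigma_\alpha^{-1}s_j\in W_j$ for all $\alpha$, so $\sG(W_j)\le\sG^\sigma(s_j)$. Now sum over $j$.

b) Let $s'_1,\dots,s'_r$ be a basis adapted to $\sE^\sigma$ and $\sG^\sigma$, and let $W'_j$ be the span of
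$\sigma_1^{-1}s'_j,\dots,\sigma_p^{-1}s'_j$. Then $\bW'$ is admissible at $y$ and $\sG(W_j')=\sG^\sigma(s_j')$, so $\sG(\bW')=\deg\sG^\sigma$.
Likewise $\sE(\bW')=\deg\sE^\sigma$, which is at least $\sE(\bW)$ by a).

c) Let $\KK\supset\Bbbk$ be a countable algebraically closed field of definition of $Z$ and $\bW$, and let $y'\in Z$ be $\KK$-general.
The variety $\prod_\alpha\sigma_\alpha Z$ contains a $\Bbbk$-general point of $X^p$.
Hence its very general point $(y_1,\dots,y_p)$ is $\Bbbk$-general in $X^p$. Moreover each $\sigma_\alpha^{-1}y_\alpha$ is $\KK$-general in $Z$,
so it equals $\rho_\alpha y'$ for some $\rho_\alpha\in\Aut(\C/\KK)$. As $\rho_\alpha$ fixes $\bW$,
the automorphisms $\sigma_\alpha\rho_\alpha$ form a witness at $y'$.
\end{proof}

\subsection{A chain of centres}

We construct by induction on $l$ a chain of subvarieties
\[
X=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_l,\qquad d_i=\dim Z_i,
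\]
together with integers $m_i$ and rational numbers $c_i\ge0$ for $0\le i<l$.
We set $V_i=H^0(Z_i,m_iL)$. We denote by $U_j$ the set of $\Bbbk$-general points of $X$ that are smooth points of each of $Z_0,\dots,Z_j$.

A \emph{system of length $l$} is a sequence $S=(\bW,\sB_1,\dots,\sB_{l-1})$, where $\bW$ is an $r$-tuple of non-zero subspaces of $V_0$
and $\sB_i$ is a basis of $V_i$. For $i\geq 1$ let $f_i\ne0$ be the product of the elements of $\sB_i$,
and let $\fa_i\subset\sO_X$ be the ideal of the subscheme $\{f_i=0\}\subset Z_i$. We set
\[
\fa_0=\fb(\bW),\qquad \Delta_0=\sO_X,\qquad \Delta_j=\fa_0^{c_0}\cdots\fa_{j-1}^{c_{j-1}} .
\]
The system is \emph{$j$-tight} at a point $y\in U_j$ if $\bW$ is admissible at $y$ and if, for every $1\le i\le j$,
the product $\Delta_i$ is lc at $y$ and has an lc centre through $y$ contained in $Z_i$. Our data will have two properties.
\begin{enumerate}
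\item[(A)] If $0\le j<l$ and a system is $j$-tight at a point $y\in U_j$, then $\Delta_{j+1}$ is lc at $y$.
\item[(B)] If $l\geq 1$, some system of length $l$ is $l$-tight at some point of $U_l$.
\end{enumerate}

Suppose that the data are constructed up to $Z_l$, where $l\ge0$, and that $d_l>0$.
If $l\ge1$, choose $m_l$ so large that Lemma \ref{lemmacount} holds for $Z_l$, $w_1,\dots,w_{d_l}$, $\varepsilon$ and a single valuation. Set
\[
c_l=\min\ \lct_y(\Delta_l;\fa_l),
\]
where $y$ runs over $U_l$ and $S$ runs over the systems of length $l+1$ that are $l$-tight at $y$.

At least one of these thresholds is finite. For $l\ge1$, extend the system given by (B) by a basis containing a section that vanishes at $y$.
For $l=0$, choose $y$ and $\sigma$ such that $(\sigma_\alpha y)_\alpha$ is $\Bbbk$-general.
Since $r>p$, there is a basis $(s_j)$ of $V_0$ such that $s_1$ vanishes at all the $\sigma_\alpha y$,
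and we take for $W_j$ the span of the $\sigma_\alpha^{-1}s_j$.
By (F2) the minimum is therefore attained and rational. Property (A) holds by definition.

Let $S$ and $y$ attain the minimum. Then $\Delta_{l+1}$ is lc at $y$ and has an lc centre through $y$ on which $\fa_l$ vanishes.
We let $Z_{l+1}$ be the minimal centre of $\Delta_{l+1}$ at $y$, so that $Z_{l+1}\subsetneq Z_l$.
For $i\le l+1$, every lc centre of $\Delta_i$ through $y$ is an lc centre of $\Delta_{l+1}$, and hence contains $Z_{l+1}$.
A very general point $y'\in Z_{l+1}$ belongs to $U_{l+1}$, because $y\in U_l$. The products $\Delta_i$ are lc at $y'$, and $\bW$ is admissible at $y'$
by Lemma \ref{lemmaadmissible}.c). Thus $S$ is $(l+1)$-tight at $y'$, which proves (B).

The construction stops when $Z_l$ is a point. From now on we fix this $l\geq 1$ and write $Z_l=\{y\}$.
All systems have length $l$, tightness refers to the point $y$, and \emph{tight} means $l$-tight. Tight systems exist by (B).

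\subsection{Changing the bases}

For $i\ge1$ and an integer $M\ge1$, let $\fa_{i,M}$ be the ideal of $\{f_i^M=0\}\subset Z_i$. We set
\[
\Delta_{j,M}=\fa_0^{c_0}\prod_{1\le i<j}\fa_{i,M}^{c_i/M}.
\]
We trivialise $L$ near $y$. A \emph{lift} of $f_i$ is a function $g_i\in\sO_{X,y}$ restricting to $f_i$ on $Z_i$.

\begin{lemma}\label{lemmalifts}
Let $1\le j\le l$, let $S$ be $(j-1)$-tight, and let $\Gamma$ be a product. For any $M$ and any lifts $g_i$, if one of
\[
\Gamma\Delta_j,\qquad \Gamma\Delta_{j,M},\qquad \Gamma\fa_0^{c_0}\prod_{1\le i<j}(g_i)^{c_i}
\]
is lc at $y$, then all three are.
\end{lemma}

\begin{proof}
Near $y$ we have $\fa_i=(g_i)+\sI_{Z_i}$ and $\fa_{i,M}=(g_i^M)+\sI_{Z_i}$.
By Lemma \ref{lemmainversion}, applied to $\Delta_i$ and $Z_i$, the factors $\fa_i^{c_i}$, $(g_i)^{c_i}$ and $\fa_{i,M}^{c_i/M}$
are interchangeable in the presence of the factor $\Delta_i$. We exchange them in the order $i=j-1,\dots,1$.
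\end{proof}

\begin{lemma}\label{lemmaexchange}
Let $S$ be a tight system, let $\sigma$ be a witness for $\bW$ at $y$, and let $\sG_i$ be a filtration of $V_i$ for $0\le i<l$.
Then there is a tight system $S'=(\bW',\sB'_1,\dots,\sB'_{l-1})$ such that $\sG_0(\bW')=\deg\sG_0^\sigma$
and $\sB'_i$ is adapted to $\sG_i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
By (F2) there is an $\eta>0$ that is smaller than every positive value of $\lct_y(\Delta_j;\sI_{Z_j})$,
for all $1\le j\le l$ and all systems with $\Delta_j$ lc at $y$. Fix $M$ such that $\sum c_i/M<\eta$.
Apply Lemma \ref{lemmalifts} with $\Gamma$ a power of $\sI_y$. It shows that $\Delta_{l,M}$ is lc at $y$ and that $\lct_y(\Delta_{l,M};\sI_y)=0$.
So $\Delta_{l,M}$ has an lc place $E$ with centre $y$.

Let $\sE_0$ be the filtration $\ord_E$ of $V_0$. For $i\ge1$ we define a filtration of $V_i$ by
\[
\sE_i(s)=\min(\ord_E\tilde s,\ \ord_E\sI_{Z_i}),
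\]
where $\tilde s\in\sO_{X,y}$ restricts to $s$. This does not depend on the choice of $\tilde s$, and
\begin{equation}\label{eqorder}
\ord_E\fa_{i,M}=\min\Bigl(M\sum_{s\in\sB_i}\sE_i(s),\ \ord_E\sI_{Z_i}\Bigr).
\end{equation}
Choose $\bW'$ by applying Lemma \ref{lemmaadmissible}.b) to $\sE_0$ and $\sG_0$. Choose $\sB'_i$ adapted to both $\sE_i$ and $\sG_i$.
We mark the objects attached to $S'$ with a prime.
By the choice of $\bW'$ and by \eqref{eqorder}, none of the orders along $E$ decreases. Thus
\begin{equation}\label{eqE}
\ord_E\Delta'_{l,M}\ge a(E).
\end{equation}

The system $S'$ is $0$-tight. Suppose that it is $(j-1)$-tight for some $1\le j\le l$. By (A) the product $\Delta'_j$ is lc at $y$.
For $i\ge j$ we have $\sI_{Z_j}\subset\fa'_{i,M}$, so \eqref{eqE} gives
\[
a(E)\le\ord_E\Delta'_{j,M}+\Bigl(\sum_{i\ge j}\frac{c_i}M\Bigr)\ord_E\sI_{Z_j}.
\]
Since $\ord_E\sI_{Z_j}>0$, Lemma \ref{lemmalifts} yields
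\[
\lct_y(\Delta'_j;\sI_{Z_j})=\lct_y(\Delta'_{j,M};\sI_{Z_j})<\eta .
\]
This threshold is therefore zero, so $S'$ is $j$-tight. We conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdivisor}]
Fix a tight system $S$ and a witness $\sigma$. Set $t_i=c_im_i\dim V_i$.
Set $\kappa=1$ if $N\ge1$, and $\kappa=\frac n{n+1}$ if $N=0$.

{\em Step 1. The estimate.} We claim that
\begin{equation}\label{eqcost}
(1-\varepsilon)\Bigl(\kappa t_0+\sum_{i=1}^{l-1}\frac{d_i}{d_i+1}\,t_i\Bigr)\le\sum_{j=1}^n w_j .
\end{equation}
All the $Z_i$ are smooth at $y$. So there are regular parameters $z_1,\dots,z_n$ at $y$ such that $Z_i$ is given by $z_{d_i+1}=\dots=z_n=0$.
Let $v$ be the monomial valuation with weights $w_1,\dots,w_n$. Let $v_i$ be the monomial valuation on $Z_i$
in the parameters $z_1,\dots,z_{d_i}$ with weights $w_1,\dots,w_{d_i}$.

Apply Lemma \ref{lemmaexchange} with $\sG_0=v$ and $\sG_i=v_i$. The resulting tight system satisfies
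$v(\fa'_0)=\deg(\min_\alpha\sigma_\alpha v)$ and $v_i(f'_i)=\deg v_i$.
Write $f'_i$ as a combination of monomials of weight at least $v_i(f'_i)$, and lift the coefficients to $X$.
This gives a lift $g_i$ with $v(g_i)\ge\deg v_i$. By Lemma \ref{lemmalifts} the product $(\fa'_0)^{c_0}\prod(g_i)^{c_i}$ is lc at $y$.
Hence by (F3)
\[
c_0\deg\bigl(\min_\alpha\sigma_\alpha v\bigr)+\sum_{i=1}^{l-1}c_i\deg v_i\le\sum_{j=1}^n w_j .
\]
Our hypotheses give
\[
w_1\cdots w_{d_i}\,L^{d_i}\cdot Z_i\ge1\qquad\text{and}\qquad \frac n{n+1}\Bigl(\frac{w_1\cdots w_n\,L^n}p\Bigr)^{1/n}\ge\kappa .
\]
So \eqref{eqcost} follows from Lemma \ref{lemmacount}.a). The inequality involves only the numbers $t_i$,
and we will not use this system again.

{\em Step 2. A second choice of bases.}
Let $h\in H^0(X,L)$ be a non-zero section defined over $\Bbbk$. Since $y$ is $\Bbbk$-general, we have $h(y)\ne0$.
We apply Lemma \ref{lemmaexchange} to $S$ once more, and call the result $S'$.
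For $i\ge1$ we take for $\sG_i$ the filtration $\sH$ defined by $h|_{Z_i}$. The filtration $\sG_0$ and the witness depend on $N$.

{\em 1st case. $N=0$.} We take $\sG_0=\sH$ and the witness $\sigma$. Since $\sH^\sigma=\sH$, we get $\sH(\bW')=\deg\sH$.

{\em 2nd case. $N\ge1$.} Here $p=N$. Since $S$ is tight, $\Delta_1=\fa_0^{c_0}$ has an lc place $F$ whose centre contains $y$.
By Lemma \ref{lemmaadmissible}.a) the filtration $\sF=\min_\alpha\ord_{\sigma_\alpha F}$ of $V_0$ satisfies
\[
c_0\deg\sF\ge c_0\ord_F\fa_0=a(F).
\]
Let $\KK\supset\Bbbk$ be a countable field of definition of $y$ and $\bW$. Let $\KK'$ be a countable field containing $\KK$ and all the $\sigma_\alpha\KK$,
over which the subspaces $\sF^\lambda$ and the centres of the $\sigma_\alpha F$ are defined.
Choose $\tau\in\Aut(\C/\Bbbk)$ such that $\tau\KK'$ and $\KK'$ are algebraically independent over $\Bbbk$.
As $\Bbbk$ is algebraically closed, these fields are linearly disjoint over $\Bbbk$.
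Hence there are automorphisms $\sigma'_\alpha$ of $\C$ that agree with $\sigma_\alpha$ on $\KK$ and are the identity on $\tau\KK'$.
They form a witness $\sigma'$ for $\bW$ at $y$, and they fix the filtration $\tau\sF$.

We take $\sG_0=\tau\sF$ and the witness $\sigma'$, so that $\sG_0(\bW')=\deg\sF$. The divisors $F_\alpha=\tau\sigma_\alpha F$ then satisfy
\begin{equation}\label{eqothers}
c_0\ord_{F_\alpha}\fa'_0\ \ge\ c_0\,\sG_0(\bW')\ \ge\ a(F)=a(F_\alpha).
\end{equation}
The centre $C_\alpha$ of $F_\alpha$ contains the point $x_\alpha=\tau\sigma_\alpha y$. The point $(x_1,\dots,x_N)\in X^N$ is $\Bbbk$-general.
It is defined over $\tau\KK'$, and so are the $C_\alpha$. The point $y$ is $\Bbbk$-general and defined over $\KK'$,
so it lies in no proper closed subset defined over $\tau\KK'$. Therefore $(x_1,\dots,x_N,y)$ is $\Bbbk$-general, and $y\notin C_\alpha$.

{\em Step 3. The conclusion.}
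For $i\ge1$ the basis $\sB'_i$ is adapted to $\sH$. So $f'_i=h^{\deg\sH}f''_i$ with $f''_i\in H^0(Z_i,e_iL)$, where by Lemma \ref{lemmacount}.b)
\[
e_i>0,\qquad c_ie_i\le(1+\varepsilon)\frac{d_i}{d_i+1}\,t_i .
\]
Let $\fc_i\subset\sO_X$ be the ideal of $\{(f''_i)^M=0\}\subset Z_i$. It coincides with $\fa'_{i,M}$ near $y$.
We take $M$ so large that each sheaf $\sI_{Z_i}(Me_iL)$ is globally generated and has no first cohomology.
Then $(f_i'')^M$ extends to $X$, and $\fc_i(Me_iL)$ is globally generated.

If $N\ge1$, set $\fc_0=\fa'_0$. If $N=0$, let $\fc_0$ be the product of the base ideals of the spaces $h^{-\sH(W'_j)}W'_j$.
In both cases $\fc_0=\fa'_0$ near $y$, and $\fc_0(e_0L)$ is globally generated for an integer $e_0$ with $c_0e_0\le(1+\varepsilon)\kappa t_0$.
Finally let $\mathfrak d$ be the ideal of $\{y\}\cup C_1\cup\dots\cup C_N$, and choose $q\geq 1$ such that $\mathfrak d(qL)$ is globally generated. Consider
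\[
\Theta=\fc_0^{c_0}\cdot\prod_{i=1}^{l-1}\fc_i^{c_i/M}\cdot\mathfrak d^{\varepsilon/q}.
\]
Near $y$ this product is $\Delta'_{l,M}\,\sI_y^{\varepsilon/q}$. Since $S'$ is tight, Lemma \ref{lemmalifts} shows that $\Theta$ is
lc in a punctured neighbourhood of $y$, but not at $y$. By \eqref{eqothers} it is not lc at any $x_\alpha$.
So for a rational $s<1$ close to $1$, the product $\Theta^s$ is klt in a punctured neighbourhood of $y$,
and is not klt at any of $x_1,\dots,x_N,y$.

We now replace each ideal by the average of many general members of the linear system that generates it.
This gives an effective $\Q$-divisor $D\sim_\Q t'L$ with $\sJ(D)=\sJ(\Theta^s)$, cf.\ \cite[Prop.~9.2.26]{Laz04}.
By \eqref{eqcost} and \eqref{eqepsilon} we have
\[
t'\le\sum_{i=0}^{l-1}c_ie_i+\varepsilon\le\frac{1+\varepsilon}{1-\varepsilon}\sum_{j=1}^n w_j+\varepsilon<t. \qedhere
\]
\end{proof}

\section{The Beltrametti--Sommese divisor}

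If $\nu\colon X'\to X$ is a desingularisation, then $\delta_d(\nu^*A)=\delta_d(A)$ for all $d$.
Moreover $\nu_*\sO_{X'}(K_{X'})\subset\sO_X(K_X)$, so $H^0(X',K_{X'}+t\nu^*A)$ embeds in $H^0(X,K_X+tA)$.
In the next two proofs we may therefore suppose that $X$ is smooth.
We write $A\sim_\Q H+G$, with $H$ an ample $\Q$-divisor and $G$ an effective $\Q$-divisor.

\begin{proof}[Proof of Theorem \ref{thmweights}]
Let $N$ be the integer part of $(\frac n{n+1})^nw_1\cdots w_nA^n$. We must show that $h^0(X,K_X+tA)\ge N+1$.

Choose a rational $\beta>0$ such that $t_1=t/(1+\beta)>\sum w_i$. Choose an integer $q\geq 1$ such that $L=q(A+\beta H)$ is very ample.
Then $L^d\cdot Z\ge q^dA^d\cdot Z$ for every subvariety $Z$ of dimension $d$.
Let $\Bbbk$ be a countable algebraically closed field of definition of $X$, $A$, $H$, $G$
and of the countably many closed subsets occurring in the definition of the $\delta_d(A)$.

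Proposition \ref{propdivisor} applies to $L$, the weights $w_i/q$ and the bound $t_1/q$. We obtain a $\Bbbk$-general point $(x_1,\dots,x_N,y)$
and a divisor $D\sim_\Q t_2(A+\beta H)$ with $t_2<t_1$. Set $D'=D+t_1\beta G$. Then
\[
tA-D'\sim_\Q(t_1-t_2)(A+\beta H)
\]
is ample. By Nadel's theorem \cite[Thm.~9.4.8]{Laz04},
\[
H^1(X,\sO_X(K_X+tA)\otimes\sJ(D'))=0 .
\]
The subscheme defined by $\sJ(D')$ contains $x_1,\dots,x_N$. Since $y\notin\operatorname{Supp}G$, it has $y$ as an isolated point.
So some section of $K_X+tA$ vanishes at $x_1,\dots,x_N$ but not at $y$.
If $h^0(X,K_X+tA)\le N$, no non-zero section vanishes at all the points of a $\Bbbk$-general $N$-tuple. The theorem follows.
\end{proof}

\begin{lemma}\label{lemmapencil}
If $n\ge2$, $A^n\ge2$ and $\delta_{n-1}(A)=1$, then $(X,A)$ is birationally a pencil of degree one.
\end{lemma}

\begin{proof}
There are uncountably many prime divisors of degree one. So some irreducible locally closed curve $T$ in the Hilbert scheme
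parametrises prime divisors $Z$ with $A^{n-1}\cdot Z=1$. By the Hodge index inequality,
\[
(A^{n-2}\cdot Z^2)\,A^n\le(A^{n-1}\cdot Z)^2=1.
\]
Thus the integer $A^{n-2}\cdot Z^2$ is not positive.
Suppose that two distinct members of the family meet at a point outside $\operatorname{Supp}G$.
A component of their intersection through this point has positive $A$-degree, and all the other components have non-negative degree.
This is a contradiction. Hence the universal family over $T$ maps birationally to $X$.
We conclude by resolving the induced rational map from $X$ to the smooth projective model of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemmapencil} we have $\delta_{n-1}(A)\ge2$. For $0<\varepsilon\le\frac15$ set
\[
w_1=\dots=w_{n-2}=1,\qquad w_{n-1}=\frac12,\qquad w_n=\frac{1-\varepsilon}2 .
\]
The sum of these weights is less than $n-1$, and $w_1\cdots w_d\,\delta_d(A)\ge1$ for all $d$ because $A^n\ge5$.
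We apply Theorem \ref{thmweights} with $t=n-1$ and let $\varepsilon$ tend to zero. This gives the first inequality.
The second follows from $4(1+\frac1n)^n<4e<11$.
\end{proof}

\section{The other adjoint divisors}

\begin{proof}[Proof of Theorem \ref{thmk}]
Set
\[
w_1=\dots=w_{n-k-1}=1,\qquad w_{n-k}=\dots=w_{n-1}=\frac1{k+1},\qquad w_n=\frac{1-\varepsilon}{k+1}.
\]
Then $\sum w_i<n-k$, and $w_1\cdots w_{n-j}=(k+1)^{-(k+1-j)}$ for $1\le j\le k$.
For small $\varepsilon>0$ we also have $w_1\cdots w_nA^n\ge1$. We apply Theorem \ref{thmweights} with $t=n-k$ and let $\varepsilon$ tend to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlarge}]
Statement a) is the case $k=0$ of Theorem \ref{thmk}. For b), apply Theorem \ref{thmweights} with all the weights equal to
a number $w\in[1,t/n)$, and let $w$ tend to $t/n$. The last assertion is b) for $A=K_X$ and $t=n+1$.
\end{proof}

The following example justifies the claims of optimality made in the introduction.

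\begin{example}\label{examplecone}
Let $0\le k\le n-1$ and $a\ge1$. Let $X$ be the weighted projective space with coordinates $x_0,\dots,x_{k+1}$ of weight $1$
and $y_1,\dots,y_{n-k-1}$ of weight $a$. It is the $n$-dimensional cone over $(\PP^{k+1},\sO(a))$.
The divisor $A=\sO_X(a)$ is Cartier and ample, and $K_X+(n-k)A=\sO_X(a-k-2)$. Thus
\[
A^n=a^{k+1},\qquad h^0(X,K_X+(n-k)A)=\binom{a-1}{k+1}.
\]
We claim that $\delta_{n-j}(A)\ge a^{k+1-j}$ for $1\le j\le k$. Let $Z$ be a subvariety of dimension $n-j$ through a point $x$ outside the vertex.
After a change of coordinates, $x$ is the only common zero of the sections $x_1^a,\dots,x_{k+1}^a,y_1,\dots,y_{n-k-1}$ of $A$.
So $n-j$ general linear combinations of them cut out a finite subscheme of $Z$ containing $x$.
After eliminating the $y_i$, we can assume that $k+1-j$ of these combinations vanish to order $a$ at $x$. This proves the claim.

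For $a=k+1$ we have $A^n=(k+1)^{k+1}$ and there is no section. So the hypothesis on $A^n$ in Theorem \ref{thmk} cannot be weakened.
For $a=k+2$ all the hypotheses hold, $A^n=(k+2)^{k+1}$, and there is exactly one section.
So the constant in Theorem \ref{thmk} cannot be raised above $(k+2)^{-(k+1)}$, which is its value when $k=n-1$.
For $k=1$ these are the two examples mentioned after Theorem \ref{thmmain}.
\end{example}

\begin{thebibliography}{HNP09}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[AF17]{AF17} M.~Andreatta and C.~Fontanari, \emph{Effective adjunction theory}, arXiv:1703.00758.

\bibitem[AS95]{AS95} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BS95]{BS95} M.~C.~Beltrametti and A.~J.~Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, Berlin, 1995.

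\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[Fu06]{Fu06} Y.~Fukuma, \emph{On a conjecture of Beltrametti--Sommese for polarized 3-folds}, Internat. J. Math. \textbf{17} (2006), 761--789.

\bibitem[Fu15]{Fu15} Y.~Fukuma, \emph{On a conjecture of Beltrametti--Sommese for polarized 4-folds}, Kodai Math. J. \textbf{38} (2015), 343--351.

\bibitem[HNP09]{HNP09} C.~Haase, B.~Nill and S.~Payne, \emph{Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials}, J. Reine Angew. Math. \textbf{637} (2009), 207--216.

\bibitem[Han26]{Han26} J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem[Hel97]{Hel97} S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

\bibitem[H\"or12]{Hor12} A.~H\"oring, \emph{On a conjecture of Beltrametti and Sommese}, J. Algebraic Geom. \textbf{21} (2012), 721--751; arXiv:0912.1295.

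\bibitem[JM08]{JM08} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373; arXiv:math/0703299.

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. \textbf{308} (1997), 491--505.

\bibitem[K\"uc96]{Kuc96} O.~K\"uchle, \emph{Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier \textbf{46} (1996), 63--71.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[Sco76]{Sco76} P.~R.~Scott, \emph{On convex lattice polygons}, Bull. Austral. Math. Soc. \textbf{15} (1976), 395--399.

\bibitem[Tre10]{Tre10} J.~Treutlein, \emph{Lattice polytopes of degree 2}, J. Combin. Theory Ser. A \textbf{117} (2010), 354--360.

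\end{thebibliography}

\end{document}
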